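# A short proof that webs describe polynomial tilting modules for quantum $GL_n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brundan proved that, over any field, the $q$-Schur category modulo strands thicker than $n$ describes the polynomial tilting modules for quantum $GL_n$. We give an elementary proof, valid over any commutative ring. It rests on one observation: a homomorphism between tensor products of exterior powers is determined by its matrix entries at pairs of semistandard tableaux. The codeterminant basis and the two presentations of the $q$-Schur category are then obtained as short complements.

## 1. The theorem

Let $\mathcal A=\mathbb Z[q,q^{-1}]$. Let $U$ be Lusztig's $\mathcal A$-form of $U_q\mathfrak{gl}_n$, generated by the $E_p^{(t)}$, $F_p^{(t)}$, $D_p^{\pm1}$ and $\left[{D_p\atop t}\right]$. With $K_p=D_pD_{p+1}^{-1}$, the coproduct satisfies
$$\Delta E_p=1\otimes E_p+E_p\otimes K_p^{-1},\qquad \Delta F_p=F_p\otimes 1+K_p\otimes F_p .$$

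Let $V$ be the natural module, with basis $v_1,\dots,v_n$. Its exterior algebra has relations $v_p\wedge v_p=0$ and $v_{p'}\wedge v_p=-q\,v_p\wedge v_{p'}$ for $p<p'$. The increasing products $v_I$, for $I\subseteq\{1,\dots,n\}$, form a basis. For a composition $\lambda=(\lambda_1,\dots,\lambda_\ell)$ put
$$\Lambda^\lambda=\Lambda^{\lambda_1}V\otimes\dots\otimes\Lambda^{\lambda_\ell}V.$$
Zero parts of compositions may be inserted or deleted freely. A subscript $R$ denotes base change to a commutative $\mathcal A$-algebra $R$. The *polynomial tilting modules* are the direct summands of finite direct sums of the $U_R$-modules $\Lambda^\lambda_R$.

The $q$-Schur category $\mathbf S$ is recalled in §2. Its objects are compositions, and its tensor product $\star$ concatenates them. It contains *merges* $\mathsf m_{a,b}:(a,b)\to(a+b)$ and *splits* $\mathsf s_{a,b}:(a+b)\to(a,b)$. A *web* is a composite of tensor products of merges, splits and identities. Let $\mathbf S_n$ be the quotient of $\mathbf S$ by the tensor ideal generated by the identities of the objects $(r)$ with $r>n$. Finally, let $\iota(I,J)=\#\{(i,j)\in I\times J:i>j\}$.

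**Theorem A.** *Let $R$ be a commutative $\mathcal A$-algebra and let $n\ge0$.*

*(a) There is an $R$-linear monoidal functor $\Sigma_n$ from $R\otimes\mathbf S_n$ to $U_R$-modules with $\lambda\mapsto\Lambda^\lambda_R$, under which*
$$\mathsf m_{a,b}:v_I\otimes v_J\mapsto v_I\wedge v_J,\qquad \mathsf s_{a,b}:v_L\mapsto q^{-ab}\sum_{I\sqcup J=L,\ |I|=a}(-q)^{\iota(I,J)}v_I\otimes v_J. \tag{1}$$
*It is full and faithful. It induces a monoidal equivalence from the additive Karoubi envelope of $R\otimes\mathbf S_n$ to the category of polynomial tilting modules.*

*(b) The webs $\phi_P\phi_Q^*$ of §4, where $P,Q$ are semistandard tableaux of the same shape and of contents $\lambda,\mu$, form a basis of $\mathbf S(\mu,\lambda)$. Those whose shape has at most $n$ columns form a basis of $\mathbf S_n(\mu,\lambda)$.*

For $R$ a field, (a) is the main theorem of Brundan's paper [B, Theorem 4]. The proof occupies §§2–5. Sections 6 and 7 are not needed for it; they reprove [B, Theorems 1–3].

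### Previous work

Cautis, Kamnitzer and Morrison [CKM] described the category of fundamental representations by webs for generic $q$, using semisimple skew Howe duality. There are two established routes beyond the semisimple case.

- Elias [E] treats integral $\mathfrak{sl}_n$-webs. He proves by a long diagrammatic argument that his double ladders span, proves their independence by evaluation, and compares with Hom spaces of tilting modules.
- Brundan [B], building on [BEEO] for $q=1$, obtains fullness from Donkin's form of skew Howe duality [D], which uses the homological theory of quantum $GL_n$. For faithfulness he proves a straightening law for codeterminants and compares dimensions. That comparison uses the RSK correspondence, standard and costandard filtrations, the Littlewood–Richardson rule and Ext-vanishing.

### What is new

The contribution is the proof, which uses no straightening law, homological algebra, semisimplicity, character theory or RSK. Two short arguments replace them.

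1. An intertwiner is determined by its semistandard matrix entries (Proposition 3). Webs can prescribe these entries arbitrarily, so we get a basis of intertwiners for every $R$ and $n$.
2. For $R=\mathcal A$ and large $n$, faithfulness is immediate. The same webs are therefore a basis of $\mathbf S$ itself, and faithfulness for every $R$ and $n$ follows.

Webs with prescribed leading terms are not new: Lemma 4 is a variant of constructions of Westbury [W], Fontaine [F] and Elias [E] (see also [Bo]). Taking an extreme component of a singular vector, as in Lemma 2, is a classical device. Richman [R] used leading terms in a similar spirit in characteristic-free invariant theory.

We take for granted the basic facts behind the definitions: the monomial bases of the quantum exterior and matrix algebras [PW], and the Hecke algebra action on tensor space with its permutation modules [J, DJ]. We also use two rank-one formulas [L, §§3.1, 23.1]. Dropping the index $p$, on vectors of weight $\nu$ with $h=\nu_p-\nu_{p+1}$ we have
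$$E^{(c)}F^{(d)}=\sum_{s\ge0}\left[{h+c-d\atop s}\right]F^{(d-s)}E^{(c-s)}. \tag{2}$$
For weight vectors $x,y$ we have
$$E^{(t)}(x\otimes y)=\sum_{s=0}^t(\text{a power of }q)\,E^{(t-s)}x\otimes E^{(s)}y. \tag{3}$$

## 2. The category and the functor

We use the definition in [B]. The quantum matrix algebra has generators $x_{ij}$, coproduct $x_{ik}\mapsto\sum_jx_{ij}\otimes x_{jk}$, and the following relations for $i<k$ and $j<l$:
$$\begin{gathered}x_{ij}x_{kj}=qx_{kj}x_{ij},\qquad x_{ij}x_{il}=qx_{il}x_{ij},\qquad x_{il}x_{kj}=x_{kj}x_{il},\\ x_{kl}x_{ij}=x_{ij}x_{kl}-(q-q^{-1})x_{kj}x_{il}.\end{gathered} \tag{4}$$
The space $\mathbf S(\mu,\lambda)$ is the dual of the span of the monomials $x_{\mathbf i,\mathbf j}=x_{i_1j_1}\cdots x_{i_rj_r}$, where the words $\mathbf i,\mathbf j$ have contents $\lambda,\mu$. Composition is dual to the coproduct.

Let $\mathrm{Mat}(\lambda,\mu)$ be the set of matrices over $\mathbb N$ with row sums $\lambda$ and column sums $\mu$. For such a matrix $A$, let $x_A=\prod x_{ij}^{a_{ij}}$, ordered by increasing $j$ and then by decreasing $i$. The basis of $\mathbf S(\mu,\lambda)$ dual to the $x_A$ is denoted $\xi_A$. One sets
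$$\xi_A\star\xi_B=\xi_{\mathrm{diag}(A,B)},\qquad \mathsf m_{a,b}=\xi_{(a\ b)},\qquad \mathsf s_{a,b}=\xi_{(a\ b)^{\mathsf T}}.$$

The Hecke algebra $H_r$ has generators $\tau_s$ satisfying $(\tau_s+q)(\tau_s-q^{-1})=0$. It acts on the right of $V^{\otimes r}$, commuting with $U$. The generator $\tau_s$ acts in positions $s,s+1$ by
$$v_i\otimes v_j\mapsto\begin{cases}v_j\otimes v_i&i<j,\\ q^{-1}v_i\otimes v_i&i=j,\\ v_j\otimes v_i-(q-q^{-1})v_i\otimes v_j&i>j.\end{cases}$$
Let $M^\lambda$ be the free module on symbols $w_{\mathbf i}$, for $\mathbf i$ of content $\lambda$, with the same action. This is the usual permutation module. It is generated by the increasing word $w_\lambda$, subject to $w_\lambda\tau_s=q^{-1}w_\lambda$ whenever $s,s+1$ lie in the same block of $\lambda$.

Let $\xi\in\mathbf S(\mu,\lambda)$ act by $\xi w_{\mathbf j}=\sum_{\mathbf i}\xi(x_{\mathbf i,\mathbf j})w_{\mathbf i}$. The relations (4), placed in positions $s,s+1$, are exactly the equations saying that such a matrix commutes with $\tau_s$. This gives the familiar description
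$$\mathbf S(\mu,\lambda)=\operatorname{Hom}_{H_r}(M^\mu,M^\lambda).$$
The first relation in (4) gives
$$\xi_Aw_\mu=\sum_{\mathbf i}q^{\operatorname{asc}(\mathbf i)}w_{\mathbf i}. \tag{5}$$
Here $\mathbf i$ runs over the words having $a_{ij}$ letters $i$ in the $j$th block of $\mu$, and $\operatorname{asc}(\mathbf i)$ counts the pairs of positions $s<t$ in a common block with $i_s<i_t$.

**Lemma 1.** *There is an $\mathcal A$-linear monoidal functor $\Sigma_n$ from $\mathbf S$ to $U$-modules with $\lambda\mapsto\Lambda^\lambda$, satisfying (1). It is injective on $\mathbf S(\mu,\lambda)$ if $n\ge|\mu|$.*

*Proof.* Let $r=|\lambda|$. Make $M^\lambda$ a left module through the anti-involution $\sharp:\tau_s\mapsto-\tau_s^{-1}$ of $H_r$. Then $V^{\otimes r}\otimes_{H_r}M^\lambda$ is the quotient of $V^{\otimes r}$ by the images of the $\tau_s+q$ with $s,s+1$ in one block. On $V\otimes V$ this image is spanned by
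$$v_{p'}\otimes v_p+qv_p\otimes v_{p'}\quad(p<p'),\qquad (q+q^{-1})\,v_p\otimes v_p.$$
Since $\Lambda^\lambda$ is free, it follows that
$$\Lambda^\lambda=(V^{\otimes r}\otimes_{H_r}M^\lambda)/\text{torsion}.$$
Define $\Sigma_n\xi=1\otimes\xi$. If $\xi w_\mu=w_\lambda h$, this map is induced by right multiplication by $h^\sharp$. If $\xi'$ corresponds to $h'$ in the same way, then (5) shows that $\xi\star\xi'$ corresponds to $h\otimes h'\in H_{r+r'}$. So $\Sigma_n$ is monoidal. A merge has $h=1$, so it acts by the wedge product.

Write $[\mathbf p|\mathbf i]\in\Lambda^\lambda$ for the class of $v_{p_1}\otimes\dots\otimes v_{p_r}\otimes w_{\mathbf i}$. The identity $v\tau_s\otimes w\tau_s=-v\otimes w$ gives
$$[\cdots p'p\cdots|\cdots ji\cdots]=-q^{\delta_{pp'}}[\cdots pp'\cdots|\cdots ij\cdots]\qquad(p\le p',\ i<j).$$
Sorting $\mathbf i$ by these moves proves the following.

> **Sorting rule.** Let $\mathbf p$ be weakly decreasing. If some pair $(p_s,i_s)$ is repeated, then $[\mathbf p|\mathbf i]=0$. Otherwise $[\mathbf p|\mathbf i]$ is a unit times $v_{S_1}\otimes\dots\otimes v_{S_\ell}$, where $S_i=\{p_s:i_s=i\}$.

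If $n\ge r$, take $\mathbf p=(r,\dots,1)$. Then $w_{\mathbf i}\mapsto[\mathbf p|\mathbf i]$ embeds $M^\lambda$ in $\Lambda^\lambda$ and intertwines $\xi$ with $\Sigma_n\xi$. This proves injectivity.

For the split, let $\mathbf p$ list $L$ in decreasing order, so that $[\mathbf p|1^{a+b}]=(-q)^{\binom{a+b}2}v_L$. A word $\mathbf i$ of content $(a,b)$ cuts $L$ into $I\sqcup J$, with
$$\operatorname{asc}(\mathbf i)=\iota(I,J),\qquad[\mathbf p|\mathbf i]=(-1)^{ab-\iota(I,J)}(-q)^{\binom a2+\binom b2}v_I\otimes v_J.$$
Substituting in (5) gives (1). ∎

Since $\Lambda^rV=0$ for $r>n$, the functor factors through $\mathbf S_n$. Base change gives the functor in Theorem A.

## 3. Semistandard entries determine an intertwiner

In this section we work over $R$. The module $\Lambda^\lambda_R$ has the basis $v_S=v_{S_1}\otimes\dots\otimes v_{S_\ell}$, where $S_i\subseteq\{1,\dots,n\}$ and $|S_i|=\lambda_i$. Its weight $\operatorname{wt}(S)\in\mathbb N^n$ has $p$th entry $\#\{i:p\in S_i\}$. We order weights lexicographically. For a linear map $\theta$, let $\theta_{S,T}$ be the coefficient of $v_S$ in $\theta v_T$.

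Call $S$ *semistandard* if every partial weight $\operatorname{wt}(S_1,\dots,S_i)$ is weakly decreasing. Placing the letter $i$ in the columns $p\in S_i$, for $i=1,2,\dots$ in turn, identifies these $S$ with the semistandard tableaux of content $\lambda$ having at most $n$ columns. If the shape is $\kappa$, the weight is the conjugate partition $\kappa'$.

A weight vector is *singular* if it is killed by all $E_p^{(t)}$ with $t>0$.

**Lemma 2.** *A nonzero singular vector $x\in\Lambda_R^\lambda$ has a nonzero coefficient at some semistandard $S$.*

*Proof.* First we show that the weight $\nu$ of $x$ is weakly decreasing. Fix $p$ and put $h=\nu_p-\nu_{p+1}$. By (2),
$$\left[{h\atop t}\right]x=E_p^{(t)}F_p^{(t)}x=0\quad\text{for all large }t.$$
By Pascal's rule $\left[{h+1\atop t}\right]=q^t\left[{h\atop t}\right]+q^{t-h-1}\left[{h\atop t-1}\right]$, this eventual vanishing passes from $h$ to $h+1$. It fails at $-1$, since $\left[{-1\atop t}\right]=(-1)^t$. Hence $h\ge0$.

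Now induct on the number $\ell$ of factors, the case $\ell=0$ being trivial. Write $x=\sum_Jx_J\otimes v_J$, and choose $J$ of least weight with $x_J\ne0$. By (3) and minimality, the coefficient of $v_J$ in $E_p^{(t)}x$ is a unit times $E_p^{(t)}x_J$. So $x_J$ is singular. By induction it has a nonzero coefficient at a semistandard $S^-$. The sequence $(S^-,J)$ is semistandard because its total weight is $\nu$. ∎

**Proposition 3.** *If $\theta:\Lambda_R^\mu\to\Lambda_R^\lambda$ is a nonzero $U_R$-homomorphism, then $\theta_{P,Q}\ne0$ for some semistandard $P,Q$ of the same shape.*

*Proof.* We begin with two remarks. First, $\theta$ preserves weights. Indeed, $\left[{D_p\atop t}\right]$ acts on weight $\nu$ by $\left[{\nu_p\atop t}\right]$, and the matrix $\left(\left[{s\atop t}\right]\right)_{s,t\ge0}$ is unitriangular. So the weight projections of $\Lambda^\mu_R\oplus\Lambda^\lambda_R$ are given by elements of $U_R$.

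Second, in the basis $v_S$ the transpose of $F_p$ is $q^{-1}K_pE_p$. This holds on a single exterior power, where $E_p$ and $F_p$ exchange $p$ and $p+1$ with coefficient $1$. It passes to tensor products by the coproduct formulas. Hence, on each weight space, the transpose of $F_p^{(t)}$ is a power of $q$ times $E_p^{(t)}$. This is true over $\mathcal A$, and therefore over $R$.

Let $\nu$ be the largest weight on which $\theta$ is nonzero, and let $\Theta$ be the matrix of $\theta$ on that weight space. Since $\theta$ commutes with $U_R$ and kills all larger weights,
$$E_p^{(t)}\Theta=0,\qquad\Theta F_p^{(t)}=0\qquad(t>0).$$
Thus every column and every row of $\Theta$ is a singular vector. Lemma 2, applied to a nonzero column, shows that the row indexed by some semistandard $P$ is nonzero. Applied to that row, it gives $Q$. Both have weight $\nu$, so they have the same shape. ∎

## 4. Webs with prescribed leading terms

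A *sweep* is a web in which a carrier strand crosses $\mu=(\mu_1,\dots,\mu_m)$ from left to right, merging with each strand and then splitting off again. Precisely, choose nonnegative *loads* $t_0=0,t_1,\dots,t_m$ such that $\sigma_j=t_{j-1}+\mu_j-t_j\ge0$. For $j=1,\dots,m$ in turn, apply
$$\mathsf s_{\sigma_j,t_j}\mathsf m_{t_{j-1},\mu_j}:(t_{j-1},\mu_j)\to(\sigma_j,t_j).$$
The result is a web $\mu\to\sigma\star(t_m)$.

Let $P$ be a semistandard tableau of shape $\kappa$ and content $(\lambda_1,\dots,\lambda_\ell)$. Deleting the letters $\ell$ leaves a tableau $P^-$, say of shape $\sigma$. Let $\rho:\kappa\to\sigma\star(\lambda_\ell)$ be the sweep with loads $t_j=\sum_{i\le j}(\kappa_i-\sigma_i)$. Define recursively
$$\phi_P=(\phi_{P^-}\star1)\,\rho:\kappa\to\lambda,\qquad\phi_\varnothing=1.$$
Let $\phi_P^*:\lambda\to\kappa$ be the same web upside down, with merges and splits exchanged. These webs do not depend on $n$.

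By (1), the matrix of a split is $q^{-ab}$ times the transpose of the matrix of the corresponding merge. So $\Sigma_n\phi_P^*$ is a unit times the transpose of $\Sigma_n\phi_P$.

Suppose $\kappa_1\le n$, and put
$$Z_\kappa=(\{1,\dots,\kappa_1\},\{1,\dots,\kappa_2\},\dots).$$
This is the tableau whose $j$th row is filled with $j$. The vector $v_{Z_\kappa}$ has weight $\kappa'$, and every other basis vector of $\Lambda^\kappa$ has smaller weight. Order the sequences $S$ by comparing $\operatorname{wt}(S_1,\dots,S_\ell)$, then $\operatorname{wt}(S_1,\dots,S_{\ell-1})$, and so on.

**Lemma 4.** *The vector $(\Sigma_n\phi_P)v_{Z_\kappa}$ is a unit times $v_P$ plus a linear combination of $v_S$ with $S<P$. Consequently the square matrices*
$$\big((\Sigma_n\phi_P)_{S,Z_\kappa}\big)_{S,P}\qquad\text{and}\qquad\big((\Sigma_n\phi^*_P)_{Z_\kappa,S}\big)_{S,P},\tag{6}$$
*indexed by the semistandard tableaux of shape $\kappa$ and content $\lambda$, are invertible.*

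*Proof.* Expand $(\Sigma_n\rho)v_{Z_\kappa}$ using (1). To produce a term $v_{Z_\sigma}\otimes v_J$, the carrier must leave behind $\{1,\dots,\sigma_j\}$ at each strand $j$. It then arrives at strand $j$ holding $\bigcup_{i<j}\{\sigma_i+1,\dots,\kappa_i\}$. This set is disjoint from $\{1,\dots,\kappa_j\}$, because semistandardness gives $\kappa_j\le\sigma_{j-1}$ for $j>1$.

So there is exactly one such term, its coefficient is a unit, and $J=P_\ell$. All other terms $v_T\otimes v_J$ have $\operatorname{wt}(T)<\sigma'=\operatorname{wt}(P^-)$. Now apply $\Sigma_n\phi_{P^-}\otimes1$. By induction, the first term gives a unit times $v_P$ plus smaller terms. The others give only $v_S$ with $S<P$, since $\Sigma_n\phi_{P^-}$ preserves weights. ∎

## 5. Proof of Theorem A

Fix $\lambda$ and $\mu$. Let $\mathcal B_n$ be the set of pairs $(P,Q)$ of semistandard tableaux of contents $\lambda,\mu$ and of the same shape, with at most $n$ columns.

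**Step 1: a basis of intertwiners.** Consider the maps
$$R^{\mathcal B_n}\xrightarrow{\ \Phi\ }\operatorname{Hom}_{U_R}(\Lambda^\mu_R,\Lambda^\lambda_R)\xrightarrow{\ \mathrm{ev}\ }R^{\mathcal B_n}.$$
Here $\Phi$ sends $(P,Q)$ to $\Sigma_n(\phi_P\phi_Q^*)$, and $\mathrm{ev}$ records the matrix entries at the pairs in $\mathcal B_n$. By Proposition 3, $\mathrm{ev}$ is injective.

If $P,Q$ have shape $\kappa$, then $\Phi(P,Q)$ factors through $\Lambda_R^\kappa$. So it vanishes on weights greater than $\kappa'$, and for $S,T$ of weight $\kappa'$,
$$\Phi(P,Q)_{S,T}=(\Sigma_n\phi_P)_{S,Z_\kappa}\,(\Sigma_n\phi_Q^*)_{Z_\kappa,T}.$$
Thus $\mathrm{ev}\circ\Phi$ is block triangular with respect to shapes. Its diagonal blocks are Kronecker products of the invertible matrices (6), so it is bijective. Since $\mathrm{ev}$ is injective, $\Phi$ is bijective.

**Step 2: a basis of $\mathbf S$.** Take $R=\mathcal A$ and $n\ge|\mu|$, so that the bound on columns is vacuous. By Lemma 1, $\Sigma_n$ is injective on $\mathbf S(\mu,\lambda)$. By Step 1, it sends the $\phi_P\phi_Q^*$ to a basis of its target. Hence these webs form a basis of $\mathbf S(\mu,\lambda)$.

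**Step 3: arbitrary $R$ and $n$.** A web $\phi_P\phi_Q^*$ of shape $\kappa$ factors through the object $\kappa$, so it vanishes in $\mathbf S_n$ if $\kappa_1>n$. By Step 2, the webs indexed by $\mathcal B_n$ therefore span $R\otimes\mathbf S_n(\mu,\lambda)$. By Step 1, they map to a basis of the intertwiners. So they form a basis, and $\Sigma_n$ is full and faithful.

Passing to finite direct sums and direct summands gives the monoidal equivalence. ∎

## 6. Complement: the codeterminant basis

For a semistandard tableau $P$, let $A(P)$ be the matrix whose $(i,j)$ entry counts the letters $i$ in row $j$. It determines $P$.

**Theorem B** ([G], [B, Theorem 3]). *Theorem A(b) also holds with the codeterminants $\xi_{A(P)}\xi_{A(Q)^{\mathsf T}}$ in place of $\phi_P\phi_Q^*$.*

*Proof.* Section 5 used only the invertibility of the matrices (6). We check it with $\xi_{A(P)}$ and $\xi_{A(P)^{\mathsf T}}$ in place of $\phi_P$ and $\phi_P^*$.

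Let $\mathbf p$ be the weakly decreasing word of content $\kappa'$. For a semistandard $S$ of shape $\kappa$, let $\mathbf i(S)$ read its columns downwards, starting from the right. By the sorting rule, $v_S$ is a unit times $[\mathbf p|\mathbf i(S)]$. The same rule gives, for $S,T$ of shape $\kappa$,
$$(\Sigma_n\xi)_{S,T}=\xi(y_{S,T}),\qquad y_{S,T}=\sum_{\mathbf i}(\text{unit})\,x_{\mathbf i,\mathbf i(T)},$$
where $\mathbf i$ runs over the rearrangements of $\mathbf i(S)$ within columns.

Give $x_{ij}$ height $ij$, and extend additively to monomials. By (4), the generators commute up to units, modulo monomials of smaller height. By the rearrangement inequality, $\mathbf i=\mathbf i(S)$ gives the unique term of greatest height in $y_{S,T}$. Hence, modulo ordered monomials of smaller height,
$$y_{S,Z_\kappa}\equiv(\text{unit})\,x_{A(S)},\qquad y_{Z_\kappa,S}\equiv(\text{unit})\,x_{A(S)^{\mathsf T}}.$$
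Ordering tableaux by the height of $x_{A(S)}$ makes both matrices triangular with units on the diagonal. ∎

The other assertions of [B, Theorem 3] are formal. A semistandard tableau of shape $\kappa$ and content $\lambda$ exists only if $\kappa$ dominates $\lambda$. For $\lambda=\kappa$ the only one is $Z_\kappa$, and $\xi_{A(Z_\kappa)}=1$. Finally, the automorphism $x_{ij}\mapsto x_{ji}$ reverses the coproduct. By the first three relations in (4), it sends $x_A$ to $q^{N(\lambda)-N(\mu)}x_{A^{\mathsf T}}$, where $N(\lambda)=\sum_i\binom{\lambda_i}2$. These scalars telescope, so $\xi_A\mapsto\xi_{A^{\mathsf T}}$ is an anti-involution.

## 7. Complement: generators and relations

We now identify $\mathbf S$ with the web category given by generators and relations; compare [CKM, BEEO, LT]. The *crossing* $\mathsf x_{a,b}:(a,b)\to(b,a)$ is $\xi_A$ for $A=\left(\begin{smallmatrix}0&b\\a&0\end{smallmatrix}\right)$. Merges, splits and crossings with a zero label are identities. Expressions with a negative label are zero.

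On the object $(a,b)$ define the *rungs*
$$e^{(t)}=(\mathsf m_{a,t}\star1)(1\star\mathsf s_{t,b-t}),\qquad f^{(t)}=(1\star\mathsf m_{t,b})(\mathsf s_{a-t,t}\star1).$$
For a $2\times2$ matrix $A$ put
$$C_A=(\mathsf m_{a_{11},a_{12}}\star\mathsf m_{a_{21},a_{22}})(1\star\mathsf x_{a_{21},a_{12}}\star1)(\mathsf s_{a_{11},a_{21}}\star\mathsf s_{a_{12},a_{22}}).$$
Consider the following relations.

- **(R1)** Merges are associative and splits are coassociative.
- **(R2)** $\mathsf m_{a,b}\mathsf s_{a,b}=\left[{a+b\atop a}\right]$.
- **(R3)** $\mathsf s_{c,d}\mathsf m_{a,b}=\sum_Aq^{a_{11}a_{22}}C_A$, summed over $A\in\mathrm{Mat}((c,d),(a,b))$.
- **(R4)** $f^{(c)}e^{(d)}=\sum_{s\ge0}\left[{b-a+c-d\atop s}\right]e^{(d-s)}f^{(c-s)}$ on $(a,b)$, for $d\le b$ and $c\le a+d$.

**Theorem C** ([B, Theorems 1 and 2]). *As a strict $\mathcal A$-linear monoidal category, $\mathbf S$ is presented by merges, splits and crossings subject to (R1)–(R3). It is also presented by merges and splits subject to (R1) and either (R4) or its left–right mirror image.*

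The spanning argument needs neither a braiding nor the coefficients in (R4).

**Lemma 5.** *Let $\mathbf C$ be a strict $\mathcal A$-linear monoidal category whose objects are the compositions. Suppose it is generated by merges and splits satisfying (R1) and*
$$f^{(c)}e^{(d)}\in\sum_{s\ge0}\mathcal A\,e^{(d-s)}f^{(c-s)}.\tag{7}$$
*Then $\mathbf C(\mu,\lambda)$ is spanned by $|\mathrm{Mat}(\lambda,\mu)|$ elements.*

*Proof.* Induct on the length of $\lambda$, the empty case being trivial. Write $\lambda=\lambda^-\star(c)$. Consider linear combinations of morphisms $(g\star1_c)\rho$ with target $\lambda$, where $\rho$ is a sweep. They include the identity of $\lambda$. We show that they are closed under precomposition with generators, so that they exhaust the morphisms to $\lambda$.

A sweep preceded by a merge is again a sweep, by associativity: the carrier picks up the whole of the first of the two strands.

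Suppose a sweep is preceded by a split $(a+b)\to(a,b)$. Let $t,t',t''$ be the loads before, between and after these two strands. Let $x$ be the thickness left behind just before them, and $z$ the thickness left behind at the second of them. (At the left edge take $x=t=0$.) The relevant part of the web is
$$(1\star1\star\mathsf s_{z,t''})\,(1_x\star f^{(t')}e^{(a)})\,(\mathsf s_{x,t}\star1_{a+b}).$$
Use (7) to replace $f^{(t')}e^{(a)}$ by terms $e^{(a-s)}f^{(u)}$ with $u=t'-s\le t'$. By two applications of coassociativity, each resulting term equals
$$(g\star1_{t''})\,(1\star\mathsf s_{a-s+z,t''}\mathsf m_{u,a+b})\,(\mathsf s_{x+t-u,u}\star1_{a+b}),$$
where $g=(1_x\star\mathsf m_{t-u,a-s}\star1_z)(\mathsf s_{x,t-u}\star\mathsf s_{a-s,z})$. This is part of a sweep with consecutive loads $u,t''$, followed by a web on the strands left behind. Closure follows.

Now apply the same calculation with $b=z=0$ and $t''=t'$. It replaces consecutive loads $t,t'$ of any sweep by $u,t'$ with $u\le t'$, and leaves the other loads unchanged. Working from right to left, we may therefore assume that the loads are weakly increasing.

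Such a sweep is determined by its increments $\gamma_j=t_j-t_{j-1}$, which satisfy $0\le\gamma_j\le\mu_j$ and $\sum_j\gamma_j=c$. These $\gamma$ are the possible last rows of a matrix in $\mathrm{Mat}(\lambda,\mu)$. Apply the induction hypothesis to $g\in\mathbf C(\mu-\gamma,\lambda^-)$. ∎

*Proof of Theorem C.* **Relations (R1)–(R3) hold in $\mathbf S$.** For (R1) and (R2), use (1) and the injectivity in Lemma 1. Next, (5) gives
$$\mathsf s_{c,d}\mathsf m_{a,b}=\sum_Aq^{a_{11}a_{22}}\xi_A,$$
because a word of type $A$ has $a_{11}a_{22}$ ascending pairs that straddle the two blocks.

It remains to check $C_A=\xi_A$ on the generator $w_{(a,b)}$. The splits send it to $w_{(a_{11},a_{21},a_{12},a_{22})}h$, where $h\in H_a\otimes H_b$ is the sum of shuffles weighted as in (5). The crossing sends this increasing word to $1^{a_{11}}3^{a_{21}}2^{a_{12}}4^{a_{22}}$. The latter is the increasing word of its content acted on by a block transposition. Since the merges commute with the Hecke algebra, they send it to $1^{a_{11}}2^{a_{21}}1^{a_{12}}2^{a_{22}}$. Multiplying by $h$ gives (5), as required.

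**Consequences of (R1)–(R3).** On $(a,b)$, write $C_{u,v}$ for $C_A$ with $A=\left(\begin{smallmatrix}a-u&v\\u&b-v\end{smallmatrix}\right)$. Apply (R3) to the middle merge and split in a product of two rungs, and then use (R1) and (R2). As in [B, §6], this gives
$$\begin{aligned}e^{(v)}f^{(u)}&=\sum_{s\ge0}q^{s(b-v+s)}\left[{a-u+s\atop s}\right]C_{u-s,v-s},\\ f^{(u)}e^{(v)}&=\sum_{s\ge0}q^{s(a-u+s)}\left[{b-v+s\atop s}\right]C_{u-s,v-s},\end{aligned}\tag{8}$$
whenever the left side has no negative label. The first family is unitriangular. Inverting it and substituting in the second proves (7). Also, (R3) with $(c,d)=(b,a)$ expresses $\mathsf x_{a,b}$ through merges, splits and thinner crossings. So Lemma 5 applies to the category presented by (R1)–(R3).

**Relation (R4) holds in $\mathbf S$.** Put $e=e^{(1)}$ and $f=f^{(1)}$. By (8), on $(a,b)$ we have
$$ef-fe=q^b[a]-q^a[b]=[a-b].$$
By (R1) and (R2), $e^t=[t]!\,e^{(t)}$ and $f^t=[t]!\,f^{(t)}$. The morphism spaces of $\mathbf S$ are torsion-free, so the rank-one formula (2) applies. It gives (R4) and its mirror image.

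**Conclusion.** Each presented category maps to $\mathbf S$, bijectively on objects. The functor is full by Theorem A(b). By Lemma 5 or its mirror image, each morphism space of the source is spanned by $|\mathrm{Mat}(\lambda,\mu)|$ elements. Their images span a free module of that rank, so they form a basis. Hence the functor is an isomorphism. ∎

## References

- [B] J. Brundan, *The $q$-Schur category and polynomial tilting modules for quantum $GL_n$*, Pacific J. Math. 336 (2025), 63–112; arXiv:2407.07228.
- [BEEO] J. Brundan, I. Entova-Aizenbud, P. Etingof, V. Ostrik, *Semisimplification of the category of tilting modules for $GL_n$*, Adv. Math. 375 (2020), 107331.
- [Bo] M. Bo et al., *Leading term strandings for webs*, arXiv:2608.27425.
- [CKM] S. Cautis, J. Kamnitzer, S. Morrison, *Webs and quantum skew Howe duality*, Math. Ann. 360 (2014), 351–390.
- [D] S. Donkin, *The $q$-Schur Algebra*, LMS Lecture Note Series 253, Cambridge University Press, 1998.
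- [DJ] R. Dipper, G. James, *$q$-tensor space and $q$-Weyl modules*, Trans. Amer. Math. Soc. 327 (1991), 251–282.
- [E] B. Elias, *Light ladders and clasp conjectures*, arXiv:1510.06840.
- [F] B. Fontaine, *Generating basis webs for $SL_n$*, Adv. Math. 229 (2012), 2792–2817.
- [G] R. M. Green, *A straightening formula for quantized codeterminants*, Comm. Algebra 24 (1996), 2887–2913.
- [J] M. Jimbo, *A $q$-analogue of $U(\mathfrak{gl}(N+1))$, Hecke algebra, and the Yang–Baxter equation*, Lett. Math. Phys. 11 (1986), 247–252.
- [L] G. Lusztig, *Introduction to Quantum Groups*, Birkhäuser, 1993.
- [LT] G. Latifi, D. Tubbenhauer, *Minimal presentations of $\mathfrak{gl}_n$-web categories*, arXiv:2112.12688.
- [PW] B. Parshall, J.-P. Wang, *Quantum Linear Groups*, Mem. Amer. Math. Soc. 89 (1991), no. 439.
- [R] D. R. Richman, *The fundamental theorems of vector invariants*, Adv. Math. 73 (1989), 43–78.
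- [W] B. W. Westbury, *Web bases for the general linear groups*, J. Algebraic Combin. 35 (2012), 93–107.
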